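\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ad}{ad}
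\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Instantons below the critical exponent]{Compactness of instantons on hyperk\"ahler manifolds below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a (pseudo-)hyperk\"ahler manifold, or any quaternionic manifold, of dimension $4n\geq 8$. Let $G$ be a compact Lie group with dual Coxeter number $h^\vee$, and put $m=\min\{n,h^\vee-1\}$. We prove that the curvature of a $G$-instanton on $M$ is locally bounded in terms of its $L^p$-norm for each $p>2m$. For $m\geq2$, a bound in $L^{2m}$, however large, gives smooth compactness. Uhlenbeck's critical exponent $2n$ is thus replaced by one that stays bounded as the dimension grows. For $\SU_2$, equi-integrability of the energy densities suffices. The exponents are optimal for all the groups $\Sp_r$ in all dimensions.
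\end{abstract}

\maketitle

\section{Introduction}

The first instantons to be discovered \cite{BPST} already show how a family of Yang-Mills fields can fail to be compact: they have a size, which may shrink to zero while their energy stays constant. Uhlenbeck's theorems \cite{Uh1,Uh2} showed that in four dimensions such a concentration of energy is the only obstruction to smooth convergence. This fact underlies the applications of gauge theory to four-manifolds \cite{DK}.

First order equations implying the Yang-Mills equations in higher dimensions were introduced in \cite{CDFN}. Those closest to the four-dimensional ones live on hyperk\"ahler (hk) and quaternionic K\"ahler (qk) manifolds. They require the curvature $F$ to satisfy
\begin{equation}\label{inst}
F(JX,JY)=F(X,Y)
\end{equation}
for every complex structure $J$ of the quaternionic structure \cite{Wd,CGK,MS,Ni}.

In dimension $N$, the norm of the curvature that is invariant under dilations is the $L^{N/2}$-norm. Uhlenbeck \cite{Uh2} obtained compactness from $L^p$-bounds with $p>N/2$, and Zhang \cite{Zh} reached $p=N/2$ for Yang-Mills fields with $N>4$. Below this exponent, the general theory gives convergence only outside a singular set of codimension at least four \cite{Nak,Ti,CW}. For Hermitian Yang-Mills connections this set is a complex subvariety \cite{BS,Ti,CW}, and the tangent cones of the limit are understood \cite{CS}. Singularities of higher codimension do form, even in rank two. Chen \cite{Ch} has recently found algebraic constraints on them, together with smooth rank two connections on $\bC P^3$ that develop isolated singularities with no loss of energy.

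On hk manifolds of dimension $4n$, Devchand, Pontecorvo and Spiro \cite{DPS} described instantons by holomorphic prepotentials. They arrived at a Local Compactness Theorem \cite[Thm.~5.6]{DPS} for sequences whose curvatures have small $L^{2n}$-norm or small rescaled energy. Earlier, Verbitsky \cite{Ve} had studied degenerations on compact hk manifolds by means of coherent sheaves. He showed that their singular sets are analytic for all the complex structures, and he gave a compactness statement for moduli of stable bundles under global assumptions on the Chern classes and on the manifold. The singular sets of explicit families on $\bH P^n$ and on Grassmannians are described in \cite{Nag}.

In this paper we show that the exponent which governs compactness of instantons is bounded in terms of the structure group alone. Let $G$ be compact, with dual Coxeter number $h^\vee$, and set
\[
m:=\min\{n,\ h^\vee-1\}.
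\]
On any quaternionic manifold of dimension $4n\geq8$, and in particular on (pseudo-)hk and (pseudo-)qk manifolds, we prove that \emph{for each $p>2m$ all $G$-instantons satisfy the interior estimate}
\begin{equation}\label{main}
\sup_K|F|\ \leq\ C\Big(\|F\|_{L^p(\cU)}+\|F\|_{L^p(\cU)}^{\,p/(p-2m)}\Big),\qquad K\Subset\cU
\end{equation}
(Theorem \ref{estimate}). This is the estimate that scaling would suggest if the dimension were $4m$. At the endpoint, \emph{any sequence with curvatures locally bounded in $L^{2m}$, $m\geq2$, has a smoothly convergent subsequence} (Theorem \ref{compactness}). No smallness is required. If $m=1$, as for $\SU_2$, $\SO_3$ or $\mathrm U_2$, the same holds as soon as the densities $|F|^2$ are locally equi-integrable. For these groups the four-dimensional criterion is therefore valid in every dimension, in contrast with the examples of \cite{Ch}.

Two geometric facts accompany these results. First, \emph{the singular set of a sequence of bounded energy has codimension at most $4m$ near each of its points} (Theorem \ref{singular}). Second, \emph{if $n\geq h^\vee$, the curvature near a point is bounded linearly by its values on a compact set away from that point}, with no integral hypothesis (Theorem \ref{hartogs}).

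For $G=\Sp_r$ we have $m=\min\{n,r\}$. In this case the threshold $2m$, the power in \eqref{main} and the codimension $4m$ are optimal for all $n$ and $r$. We do not determine the optimal threshold for every group. For $\SU_r$ our results place it between $2\min\{n,\lfloor r/2\rfloor\}$ and $2\min\{n,r-1\}$.

The proofs do not use prepotentials. An instanton satisfies a Bochner formula along each quaternionic line separately. We measure its curvature by pairing it with the subalgebras $\mathfrak{sp}_1\subset\gg$ associated with long roots. The quadratic term of the formula then has a favourable sign on a subspace of codimension at most $4(h^\vee-1)$, however large the curvature is.

Several ingredients are borrowed. Applying a Bochner formula to an extremal component of a curvature tensor is familiar from \cite{Ha,Mok}. The operator of \S\ref{triples} and its diagonalisation occur in Kronheimer's work on Nahm's equations \cite{Kr}. Our volume estimate is a degenerate form of the Alexandrov-Bakelman-Pucci method of sliding paraboloids (see e.g.\ \cite{Sav}).

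The Bochner formula is derived in \S2 and the maximum principle in \S3. In \S4 we study singular sets. In \S5 we prove \eqref{main} and the compactness theorem, and we discuss their optimality.

\section{Preliminaries}

\subsection{Quaternionic manifolds and instantons}
Throughout, $M$ is a \emph{quaternionic manifold} of dimension $4n\geq8$, not necessarily compact or complete. It carries a subbundle $Q\subset\End(TM)$, preserved by a torsion free connection $\n$, which is locally spanned by triples $(J_1,J_2,J_3)$ with $J_\alpha^2=-\Id$ and $J_1J_2=J_3$. We call such triples \emph{admissible}. The flat model is $\bH^n$, with the left multiplications by the imaginary units $e_1,e_2,e_3$. We put $e_0=1$.

We fix $\n$ and a positive definite metric $g$ for which the elements of $Q$ are skew-symmetric. Such a metric is obtained from any other by averaging. We do not assume that $\n g=0$, so in the pseudo-Riemannian cases $g$ is only an auxiliary metric. The norms defined by two choices of $g$ are equivalent on compact sets.

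For $v\in T_xM$ and an admissible triple we write $v_0=v$ and $v_\alpha=J_\alpha v$. Any two admissible triples differ by an element of $\SO_3$. Hence the tensor $\sum_{\mu=0}^3v_\mu\otimes v_\mu$ depends only on $v$, and so does the operator
\[
\Delta_v:=\sum_{\mu=0}^3\n^2_{v_\mu,v_\mu}.
\]

Let $G$ be a compact Lie group whose Lie algebra $\gg$ is not abelian, and fix an $\Ad_G$-invariant inner product on $\gg$. We denote by $h^\vee$ the largest dual Coxeter number of a simple ideal of $\gg$, and set
\[
\ell:=h^\vee-1,\qquad m:=\min\{n,\ell\}.
\]
Thus $\ell=r$ for $\Sp_r$, $\ell=r-1$ for $\SU_r$ and $\mathrm U_r$, and $\ell=r-3$ for $\SO_r$ with $r\geq5$.

\begin{definition}
An \emph{instanton} is a smooth connection $D$ on a principal $G$-bundle $P\to M$ whose curvature $F$ satisfies \eqref{inst} for every complex structure $J\in Q$.
\end{definition}

Equivalently, $F(JX,Y)=-F(X,JY)$. The form $F(\cdot,J\cdot)$ is then symmetric, and
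\begin{equation}\label{asd}
F(v_0,v_1)+F(v_2,v_3)=0.
\end{equation}
We also write $\n$ for the connection induced by $\n$ and $D$ on tensors with values in the adjoint bundle. Since $Q$ is parallel, each $\n_XF$ satisfies \eqref{inst} and \eqref{asd} as well. The letters $c,C$ denote positive constants that never depend on $P$ or $D$.

\subsection{The Bochner formula along a quaternionic line}

\begin{lem}\label{bochnerlemma}
For every instanton and all $v,X,Y\in T_xM$,
\begin{equation}\label{bochner}
(\Delta_vF)(X,Y)=2\sum_{\mu=0}^3\big[F(v_\mu,X),F(v_\mu,Y)\big]+\mathcal R_v(X,Y),
\end{equation}
where $|\mathcal R_v|\leq C|R|\,|F|\,|v|^2$ and $R$ is the curvature of $\n$ on $TM$.
\end{lem}

\begin{proof}
The Bianchi identity for the vectors $v,J_1v,J_1Y$, together with \eqref{inst}, gives
\[
(\n_{v_0}F)(v_0,Y)+(\n_{v_1}F)(v_1,Y)=-(\n_{J_1Y}F)(v_0,v_1).
\]
Add to this the same identity with $v_2$ in place of $v$. By \eqref{asd}, we get
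\[
\sum_\mu(\n_{v_\mu}F)(v_\mu,Y)=0.
\]
Parallel transport preserves admissible triples. We may therefore differentiate this relation and obtain $\sum_\mu(\n^2_{X,v_\mu}F)(v_\mu,Y)=0$. On the other hand, the derivative of the Bianchi identity yields
\[
(\n^2_{v_\mu,v_\mu}F)(X,Y)=(\n^2_{v_\mu,X}F)(v_\mu,Y)-(\n^2_{v_\mu,Y}F)(v_\mu,X).
\]
Summing over $\mu$ and using the Ricci identity
\[
\n^2_{v_\mu,X}F=\n^2_{X,v_\mu}F+[F(v_\mu,X),F]+R(v_\mu,X){\cdot}F
\]
in both terms, we obtain \eqref{bochner}.
\end{proof}

\subsection{$\mathcal C^k$-bounds and smooth convergence}
Let $\wh\n$ be the Levi-Civita connection of $g$, coupled to $D$. The following estimate is of a standard kind. Balls are taken in a fixed coordinate chart.

\begin{lem}\label{bernstein}
Let $B_{2s}(x)$, $s\leq1$, lie in a fixed compact subset of the chart. If an instanton satisfies $|F|\leq b$ on $B_{2s}(x)$, with $0<bs^2\leq1$, then $|\wh\n^kF|\leq C_k\,b\,s^{-k}$ on $B_s(x)$ for every $k$.
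\end{lem}

\begin{proof}
Summing \eqref{bochner} over $n$ mutually orthogonal quaternionic lines gives
\[
\wh\n^*\wh\n F=F*F+T_1*\wh\n F+T_0*F,
\]
where the tensors $T_i$ are independent of $D$ and $*$ denotes bilinear operations. After a dilation we may assume that $s=1$ and $b\leq1$.

Put $w_j=b^{-2}|\wh\n^jF|^2$ and assume that $w_0,\dots,w_{k-1}\leq C$ on a ball. Differentiating the equation, we find that on this ball
\[
\Delta_gw_j\geq w_{j+1}-C(w_j+1),\qquad j\leq k.
\]
For a cut-off function $\eta$ and a large constant $a$, it follows that $\Delta_g(\eta^2w_k+aw_{k-1})\geq w_k-C$. At a maximum of $\eta^2w_k+aw_{k-1}$ we thus have either $\eta=0$ or $w_k\leq C$. This bounds $w_k$ on a smaller ball, and the claim follows by induction.
\end{proof}

We say that a sequence $(P_k,D_k)$ \emph{converges smoothly} to $(P_\infty,D_\infty)$ if, over each relatively compact open set, there are isomorphisms $P_\infty\to P_k$, for large $k$, under which the pull-backs of the $D_k$ tend to $D_\infty$ in $\mathcal C^\infty_{\rm loc}$.

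Suppose that the curvatures of a sequence of instantons are locally uniformly bounded. By Lemma \ref{bernstein}, the potentials and transition functions in exponential gauges are then bounded together with all their derivatives. The Arzel\`a-Ascoli theorem and the usual patching of gauges (\cite[\S3]{Uh2}, \cite[\S4.4.2]{DK}) give the following well-known conclusion.

\begin{cor}\label{convergence}
A sequence of instantons with locally uniformly bounded curvatures has a subsequence converging smoothly to an instanton.
\end{cor}

\section{A maximum principle for the curvature}

\subsection{Long root triples}\label{triples}
Let $\cT\subset\gg^3$ be the set of triples $\tau=(t_1,t_2,t_3)$ of one of the following two kinds:
\begin{itemize}
\item[a)] the $t_\alpha$ span the subalgebra $\mathfrak{sp}_1$ associated with a long root of a simple ideal of $\gg$, for some maximal torus, and $[t_\alpha,t_\beta]=2t_\gamma$ for all cyclic permutations $(\alpha,\beta,\gamma)$;
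\item[b)] $t_1$ is a unit vector in the centre of $\gg$, and $t_2=t_3=0$.
\end{itemize}
This set is compact and $\Ad_G$-invariant, so it determines a set $\cT_x$ of triples in each fibre of the adjoint bundle. The first components $t_1$ span an ideal that contains the centre and meets each simple ideal non-trivially. Hence they span $\gg$.

Give $\Hom_\bR(\bH,\gg)$ the inner product $\langle A,B\rangle=\sum_\mu\langle A(e_\mu),B(e_\mu)\rangle$ and define $(L_\alpha A)(q):=-A(e_\alpha q)$. The $L_\alpha$ are skew-symmetric and satisfy $L_\alpha^2=-\Id$ and $L_1L_2=L_3$. They commute with the skew-symmetric operators $\ad_t$, $t\in\gg$. The operator
\[
S_\tau:=\sum_{\alpha=1}^3\ad_{t_\alpha}\circ L_\alpha
\]
is therefore symmetric.

\begin{lem}\label{index}
For $\tau\in\cT$, the operator $S_\tau$ has at most $4\ell$ positive eigenvalues, counted with multiplicity.
\end{lem}

\begin{proof}
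In case (b) we have $S_\tau=0$. In case (a), let $V_k$ be the irreducible complex $\mathfrak{sp}_1$-module of dimension $k+1$. The Casimir element $\sum t_\alpha^2$ acts on it as $-k(k+2)$. If $h\leq h^\vee$ is the dual Coxeter number of the ideal containing $\tau$, then
\[
\gg^\bC=V_2\oplus(2h-4)V_1\oplus(\text{a trivial module}),
\]
since exactly $2h-3$ positive roots are not orthogonal to the highest root \cite{Wa}.

The $L_\alpha$ satisfy the same commutation relations as the $t_\alpha$. Under the action generated by the operators $\ad_{t_\alpha}+L_\alpha$, the complexification of $\Hom_\bR(\bH,\gg)$ is the sum of two copies of $V_1\otimes\gg^\bC$. Moreover,
\[
2S_\tau=\sum_\alpha(\ad_{t_\alpha}+L_\alpha)^2-\sum_\alpha\ad_{t_\alpha}^2+3\Id.
\]
On $V_1\otimes V_k=V_{k+1}\oplus V_{k-1}$, where $V_{-1}=0$, the operator $S_\tau$ thus equals $-k$ on the first summand and $k+2$ on the second. As $\dim V_{k-1}=k$, the number of positive eigenvalues is $2\big(2+(2h-4)\big)=4(h-1)$.
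\end{proof}

\subsection{An adapted norm and its barriers}
For an instanton and a point $x\in M$ we define
\begin{equation}\label{lambda}
\lambda(x):=\max\ \sum_{\alpha=1}^3\langle F(u,J_\alpha u),t_\alpha\rangle .
\end{equation}
The maximum is taken over all unit vectors $u\in T_xM$, all admissible triples $(J_\alpha)$ and all $(t_\alpha)\in\cT_x$. The function $\lambda$ is continuous.

\begin{lem}\label{norm}
There is a constant $C_0$ such that $C_0^{-1}|F|\leq\lambda\leq C_0|F|$.
\end{lem}

\begin{proof}
All the spaces $(T_xM,Q_x,g_x)$ are isomorphic. By homogeneity and compactness, it suffices to show that $\lambda(x)\leq0$ implies $F_x=0$.

Changing the signs of two members of an admissible triple gives another admissible triple. The four sums in \eqref{lambda} corresponding to a triple and to its three sign changes add up to zero. If $\lambda(x)\leq0$, they must all vanish, and so $\langle F(u,J_1u),t_1\rangle=0$. Since the $t_1$ span $\gg$ and $F(\cdot,J_1\cdot)$ is symmetric, we conclude that $F_x=0$.
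\end{proof}

The next proposition is the source of all our estimates. Its point is that no term quadratic in the curvature appears in \eqref{ineq}. We write $\p^2$ for the Hessian in coordinates.

\begin{prop}\label{barrier}
Let $K$ be a compact subset of a coordinate chart. There is a constant $C$ with the following property. For every instanton and every $x\in K$ with $\lambda(x)>0$, there are a subspace $W\subset T_xM$ of real codimension at most $4m$ and a smooth function $\phi$ near $x$, such that $\phi\leq\lambda$, $\phi(x)=\lambda(x)$ and
\begin{equation}\label{ineq}
\sum_{\mu=0}^3\p^2\phi_x(v_\mu,v_\mu)\geq-C\big(\phi(x)+|d\phi_x|\big)|v|^2\qquad\text{for all }v\in W.
\end{equation}
On flat $\bH^n$ one may take $C=0$.
\end{prop}

\begin{proof}
Choose $u$, $(J_\alpha)$ and $\tau=(t_\alpha)$ realising the maximum \eqref{lambda} at $x$. Extend them by parallel transport along the $\n$-geodesics issuing from $x$. The extended triples remain admissible and in $\cT$, respectively. Set
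\[
f:=\sum_\alpha\langle F(u,J_\alpha u),t_\alpha\rangle,\qquad\phi:=f/g(u,u).
\]
Then $\phi\leq\lambda$, with equality at $x$. Differentiating $f$ twice along the geodesics, we find that at $x$
\[
\Delta_vf=\sum_\alpha\langle(\Delta_vF)(u,J_\alpha u),t_\alpha\rangle.
\]

Identify the fibre of the adjoint bundle at $x$ with $\gg$, and define $A_v\in\Hom_\bR(\bH,\gg)$ by $A_v(e_\mu)=F(v_\mu,u)$. By \eqref{inst},
\[
F(v_\mu,J_\alpha u)=-F(J_\alpha v_\mu,u)=(L_\alpha A_v)(e_\mu).
\]
Since $\langle[a,b],t\rangle=-\langle a,\ad_tb\rangle$, Lemmas \ref{bochnerlemma} and \ref{norm} give
\[
\Delta_vf\geq-2\langle A_v,S_\tau A_v\rangle-C\lambda(x)|v|^2 .
\]
Let $W$ be the space of those $v$ for which $A_v$ is orthogonal to all the positive eigenspaces of $S_\tau$. The map $v\mapsto A_v$ is linear, so by Lemma \ref{index} the codimension of $W$ is at most $\min\{4n,4\ell\}=4m$. For $v\in W$ we have $\Delta_vf\geq-C\phi(x)|v|^2$.

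Finally, $g(u,u)=1$ at $x$, and its first two derivatives there are bounded in terms of $\n g$ and $\n^2g$. Also, $\n^2\phi-\p^2\phi$ is bounded by $C|d\phi|$. This proves \eqref{ineq}. On flat $\bH^n$ all the error terms vanish.
\end{proof}

\begin{cor}\label{liouville}
Let $n\geq h^\vee$. For an instanton defined near the closure of a bounded open set $\cU\subset\bH^n$, one has $\max_{\overline\cU}\lambda=\max_{\p\cU}\lambda$. In particular, an instanton on $\bH^n$ whose curvature tends to zero at infinity is flat.
\end{cor}

\begin{proof}
Here $m<n$, so $W\neq0$. By Proposition \ref{barrier}, for $\ve>0$ the function $\lambda+\ve|x|^2$ has no interior maximum at which $\lambda>0$. Now let $\ve\to0$.
\end{proof}

This may be compared with the lower bounds for the ranks of bundles defined by linear monads on projective spaces \cite{Fl}.

\subsection{A Hartogs phenomenon}
A submanifold is called \emph{quaternionic} if its tangent spaces are $Q$-invariant. Points are included in this definition.

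\begin{theo}\label{hartogs}
Let $S\subset M$ be a closed set which, near $x_o\in S$, is a quaternionic submanifold of real codimension greater than $4\ell$. Then there are a neighbourhood $\cV$ of $x_o$, a compact set $K\subset M\setminus S$ and a constant $C$ such that every instanton on $M$ satisfies
\[
\sup_{\cV}|F|\leq C\sup_K|F|.
\]
In particular, this holds for $S=\{x_o\}$ whenever $n\geq h^\vee$.
\end{theo}

\begin{proof}
The codimension of $S$ is at least $4(\ell+1)$. Choose coordinates
\[
x=(x',x'')\in\bH^{\ell+1}\times\bH^{n-\ell-1}
\]
centred at $x_o$, in which $Q_{x_o}$ is standard and $T_{x_o}S\subset\{x'=0\}$. Norms of vectors in this proof are Euclidean. Given a small $\delta>0$, a dilation of the coordinates ensures that on $\overline B_2$:
\begin{itemize}
\item[i)] $S$ is contained in $\{|x'|<1/2\}$;
\item[ii)] at each point there is a linear map $T$ with $\|T-\Id\|\leq\delta$ that carries the standard quaternionic structure to $Q_x$;
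\item[iii)] inequality \eqref{ineq} holds with $\delta$ in place of $C$.
\end{itemize}
The constants below do not depend on $\delta$. Put $\rho:=1+|x'|^2-|x''|^2$ and
\[
\cU:=\{|x'|<\tfrac12,\ \rho>0\},\qquad K:=\{|x'|=\tfrac12,\ \rho\geq0\}.
\]
Both sets lie in $B_2$, and $K\cap S=\emptyset$. We claim that, for small $\delta$, the function $\rho\lambda$ has no positive local maximum in $\cU$. Since $\rho$ vanishes on $\p\cU\setminus K$, the theorem then follows from Lemma \ref{norm}, with $\cV=\cU\cap\{\rho>1/2\}$.

Suppose that $x$ is such a maximum, and let $\phi$ and $W$ be as in Proposition \ref{barrier}. Then $\rho\phi$ has a local maximum at $x$. Hence $d\phi=-\phi\,d\rho/\rho$ and $\p^2(\rho\phi)\leq0$ there. Together with (iii), this gives
\begin{equation}\label{test}
\sum_\mu\p^2\rho(v_\mu,v_\mu)-\frac2\rho\sum_\mu d\rho(v_\mu)^2\leq\delta(\rho+|d\rho|)|v|^2,\qquad v\in W.
\end{equation}
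For quaternionic vectors we write $(\xi|\eta)=\sum\xi_i\bar\eta_i$. There is a point $\wt x$, with $|\wt x-x|\leq C\delta$, such that
\[
d\rho_x(T\xi)=2\operatorname{Re}\beta(\xi),\qquad\text{where}\quad\beta(\xi):=(\xi'|\wt x')-(\xi''|\wt x'').
\]
Taking $v=T\xi$ and $v_\mu=T(e_\mu\xi)$ in \eqref{test}, we obtain
\begin{equation}\label{test2}
|\xi'|^2-|\xi''|^2-\frac{|\beta(\xi)|^2}{\rho}\leq C\delta|\xi|^2,\qquad\xi\in T^{-1}W.
\end{equation}

We now exhibit a subspace of real dimension $4\ell+4$ on which the left hand side is at least $|\xi|^2/4$, provided that $\delta$ is small.

If $|x''|\leq3/4$, take the subspace $\xi''=0$. Here $\rho\geq|x'|^2+7/16$, and so $|\beta(\xi)|^2/\rho\leq(4/11+C\delta)|\xi|^2$.

If $|x''|>3/4$, take the subspace $\xi''=|\wt x''|^{-2}(\xi'|\wt x')\,\wt x''$. On it $\beta=0$ and $|\xi''|\leq(2/3+C\delta)|\xi'|\leq\frac34|\xi'|$. The left hand side of \eqref{test2} is then at least $\frac7{25}|\xi|^2$.

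In both cases the subspace meets $T^{-1}W$ non-trivially, because $W$ has codimension at most $4\ell$. For small $\delta$ this contradicts \eqref{test2}.
\end{proof}

\section{Singular sets of sequences of instantons}

\subsection{Limit measures}
In this section, $(D_k)$ is a sequence of instantons such that the measures $|F_k|^2\vol_g$ converge weakly to a Radon measure $\nu$. Every sequence with locally bounded energy has a subsequence of this kind. The \emph{singular set} $\Sigma$ is the closed set of points having no neighbourhood on which the $|F_k|$ are uniformly bounded. We denote by $\cH^s$ the Hausdorff measure.

By \eqref{inst} and \eqref{asd}, the curvature of an instanton is a primitive $(1,1)$-form for each complex structure $J\in Q$. Hence $*F=-F\wedge\Omega$, where $\Omega$ is the average over $J$ of the forms $g(J\cdot,\cdot)^{2n-2}/(2n-2)!$. For such an equation, whether or not $\Omega$ is closed, the following two facts hold for small radii, uniformly on compact sets (\cite[\S2]{CW}, extending \cite{Nak}):
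\begin{itemize}
\item[--] for a suitable constant $a$, the quantity $e^{ar}r^{4-4n}\int_{B_r(x)}|F|^2$ is non-decreasing in $r$;
\item[--] if $r^{4-4n}\int_{B_r(x)}|F|^2$ is below a fixed threshold, then $|F|\leq Cr^{-2}$ on $B_{r/4}(x)$.
\end{itemize}
Consequently, for small $r$ and locally uniformly in $x$,
\begin{equation}\label{density}
\nu(B_r(x))\leq Cr^{4n-4},\qquad\text{and}\qquad\nu(B_r(x))\geq c\,r^{4n-4}\ \text{ if }x\in\Sigma.
\end{equation}
Thus $\Sigma$ has locally finite $\cH^{4n-4}$-measure. At points outside $\Sigma$ we have $\nu(B_r(x))=O(r^{4n})$. So $\Sigma$ is determined by $\nu$, and it does not change on passing to a subsequence.

\subsection{Lifting to the twistor space}
Let $\pi:Z\to M$ be the bundle of the complex structures in $Q$. It is a complex manifold of real dimension $N=4n+2$, whose fibres are complex curves and whose $\n$-horizontal space at $J$ is identified with $(T_xM,J)$ \cite{Sa}. The metric $g$ and the round metrics of the fibres define a Hermitian metric on $Z$, with fundamental form $\omega$.

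Fix an embedding of $G$ in a special unitary group. The pull-back of an instanton is then the Chern connection of a Hermitian holomorphic vector bundle on $Z$. This bundle has a parallel volume form, and its curvature satisfies $\Lambda_\omega F=0$.

Put $\wh\Sigma:=\pi^{-1}(\Sigma)$. If $M$ is compact, $\wh\Sigma$ is an analytic subset of $Z$. Indeed, this is true for the singular set of any sequence of Hermitian Yang-Mills connections of bounded energy on a compact Hermitian manifold \cite[\S7]{CW}. We need a local version in a special case. For K\"ahler metrics it follows from \cite{BS,Ti}. Since $\omega$ need not be closed, we give a proof.

We use the following theorem of Bando and Siu \cite[Thm.~2(a)]{BS}, whose hypotheses and conclusions do not depend on the metric of the base. \emph{Let $E$ be a Hermitian holomorphic bundle over a complex ball minus a closed set of locally finite Hausdorff measure in real codimension four. If the curvature is locally square integrable on the ball, then $E$ extends to a reflexive sheaf $\cE$, and $\log^+|s|^2\in W^{1,2}_{\rm loc}$ for each local section $s$ of $\cE$.}

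\begin{prop}\label{analytic}
If $\cH^{4n-4}(\Sigma)=0$, then $\wh\Sigma$ is an analytic subset of $Z$.
\end{prop}

\begin{proof}
By Corollary \ref{convergence}, we may assume that the $D_k$ converge smoothly on $M\setminus\Sigma$ to an instanton with curvature $F$. By \eqref{density} we have $\nu(\Sigma)=0$, and hence $\nu=|F|^2\vol_g$. Moreover $\cH^{N-4}(\wh\Sigma)=0$. On a coordinate ball of $Z$, let $\cE$ be the reflexive extension of the lifted bundle. The set where $\cE$ is not locally free is analytic and lies in $\wh\Sigma$. It therefore suffices to show that $z\notin\wh\Sigma$ whenever $\cE$ has a holomorphic frame $(s_i)$ near $z$.

We first fix some cut-off functions. Given $\ve>0$, cover a compact part of $\wh\Sigma$ by finitely many balls $B_{r_j}(z_j)$ with $\sum r_j^{N-4}<\ve$. There is a Lipschitz function $0\leq\eta_\ve\leq1$ that vanishes on these balls, equals $1$ outside their doubles and satisfies
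\begin{equation}\label{cutoff}
|d\eta_\ve|^2\leq C\sum_jr_j^{-2}\,\mathbf 1_{B_{2r_j}(z_j)}.
\end{equation}
As $\ve\to0$, we have $\eta_\ve\to1$ in $W^{1,2}$. Let $\Delta_\omega:=i\Lambda_\omega\p\bar\p$. Multiplying test functions by $\eta_\ve$ and using Fatou's lemma, we see that a weak inequality $\Delta_\omega w\geq\psi\geq0$, with $w\in W^{1,2}$, extends across $\wh\Sigma$ if it holds outside $\wh\Sigma$.

Since $\Lambda_\omega F=0$, outside $\wh\Sigma$ we have $\Delta_\omega|s_i|^2=|Ds_i|^2$ and $\Delta_\omega\log|s_i|^2\geq0$. The functions $\log^+|s_i|^2$ are therefore weak subsolutions near $z$, and so they are locally bounded \cite[Thm.~8.17]{GT}. Thus the Gram matrix $H$ of the frame is bounded near $z$. Further, $\det H=|f|^2$, where $f$ is the value of the parallel volume form on the frame. Both $f$ and $1/f$ extend holomorphically across $\wh\Sigma$, because this set is closed and $\cH^{N-2}$-null \cite{Sh}. Hence $H^{-1}$ is bounded too.

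After multiplying the frame by a constant, we may assume that $H\geq\Id$. Then $w:=\tr H$ lies in $W^{1,2}\cap L^\infty$. If $\theta$ is the connection matrix of the frame, we have $\Delta_\omega w\geq c|\theta|^2$ weakly near $z$.

For $y$ near $z$, let $w_y(r)$ be the essential supremum of $w$ on $B_r(y)$. We test the last inequality with a cut-off function supported in $B_{2r}(y)$, and apply the weak Harnack inequality \cite[Thm.~8.18]{GT} to $w_y(4r)-w$. This gives
\begin{equation}\label{morrey}
\begin{split}
r^{2-N}\int_{B_r(y)}|\theta|^2&\leq Cr^{-N}\int_{B_{2r}(y)}\big(w_y(4r)-w\big)\\
&\leq C\big(w_y(4r)-w_y(r)\big).
\end{split}
\end{equation}
The right hand side is uniformly bounded, and for each $y$ it tends to zero with $r$.

Outside $\wh\Sigma$, the form $|F|^2\omega^{2n+1}$ is comparable to
\[
\tr(F\wedge F)\wedge\omega^{2n-1}=\bar\p\tr(\theta\wedge F)\wedge\omega^{2n-1}.
\]
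For a Lipschitz function $\zeta$ with compact support near $z$ and disjoint from $\wh\Sigma$, Stokes' theorem and the Cauchy-Schwarz inequality thus give
\[
\int\zeta^2|F|^2\leq C\int\big(\zeta^2+|d\zeta|^2\big)|\theta|^2 .
\]
Take $\zeta=\chi\eta_\ve$, where $\chi$ equals $1$ on $B_r(z)$, is supported in $B_{2r}(z)$ and satisfies $|d\chi|\leq C/r$. By \eqref{cutoff} and \eqref{morrey}, we have $\int\chi^2|d\eta_\ve|^2|\theta|^2\leq C\ve$. Letting first $\ve\to0$ and then $r\to0$, we obtain
\[
r^{4-N}\int_{B_r(z)}|F|^2\leq Cr^{2-N}\int_{B_{2r}(z)}|\theta|^2\longrightarrow0.
\]
Since $|F|$ is constant along the fibres of $\pi$, it follows that $r^{4-4n}\nu(B_r(\pi(z)))$ tends to zero. By \eqref{density}, $\pi(z)\notin\Sigma$.
\end{proof}

\subsection{A lower bound for the singular set}

\begin{lem}\label{stratum}
If $\wh\Sigma$ is analytic and non-empty, then $\Sigma$ contains a quaternionic submanifold of real codimension $4j$ with $1\leq j\leq m$.
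\end{lem}

\begin{proof}
In a local trivialisation of $Z$ we have $\wh\Sigma=\Sigma\times S^2$. Let $(x_o,J)$ be a regular point of $\wh\Sigma$. The slice $M\times\{J\}$ is transversal to $\wh\Sigma$ there, so $\Sigma$ is a submanifold near $x_o$. Over a neighbourhood of $x_o$, the whole of $\wh\Sigma$ is then a real submanifold. Its tangent spaces are complex at the regular points, which are dense, and hence everywhere. Projecting them to $M$, we see that $\Sigma$ is quaternionic near $x_o$.

Let $4j$ be its codimension. Then $j\leq n$, and $j\geq1$ because $\Sigma$ has locally finite $\cH^{4n-4}$-measure. Suppose that $j>\ell$, and apply Theorem \ref{hartogs} with $S=\Sigma$. The $|F_k|$ are uniformly bounded on the compact set $K\subset M\setminus\Sigma$, and therefore also near $x_o$. This contradicts $x_o\in\Sigma$.
\end{proof}

\begin{theo}\label{singular}
If an open set $\cU\subset M$ meets the singular set $\Sigma$, then
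\[
\cH^{4n-4m}(\Sigma\cap\cU)>0.
\]
\end{theo}

\begin{proof}
We may assume that $\cU=M$. If $\cH^{4n-4m}(\Sigma)=0$, then also $\cH^{4n-4}(\Sigma)=0$. By Proposition \ref{analytic} and Lemma \ref{stratum}, $\Sigma$ contains a submanifold of dimension at least $4n-4m$, which is a contradiction.
\end{proof}

\section{Curvature estimates and compactness theorems}

\subsection{The volume of the region of large curvature}
In this subsection and the next, $\overline B_1\subset\bR^{4n}$ is a closed ball in a coordinate chart of $M$, and distances and volumes are Euclidean. The results of \S4 are not needed here.

\begin{lem}\label{volume}
For each $\kappa\geq1$ there is a constant $c>0$ with the following property. Let $\overline B_R(x_o)\subset\overline B_1$, and suppose that an instanton satisfies $\Lambda:=\lambda(x_o)>0$ and $\lambda\leq\kappa\Lambda$ on $\overline B_R(x_o)$. Then, for every $\sigma>0$, the $\sigma R$-neighbourhood of
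\[
S:=\{x\in B_R(x_o):\lambda(x)\geq\Lambda/2\}
\]
has volume at least $c\,\sigma^{4m}R^{4n}$.
\end{lem}

\begin{proof}
Put $w(z)=\lambda(x_o+Rz)/\Lambda$ for $|z|\leq1$. Since $R\leq1$ and \eqref{ineq} is homogeneous in $\phi$, Proposition \ref{barrier} holds for $w$ with an unchanged constant. On the ball $Y=\{|y|<1/2\}$ consider the convex function
\[
\Phi(y):=\max_{|z|\leq1}\big(w(z)-2\kappa|z|^2+y\cdot z\big).
\]
The expression in brackets equals $1$ at $z=0$ and is negative for $|z|=1$. Every maximum point $z$ is therefore interior and satisfies $w(z)\geq1/2$.

By Alexandrov's theorem \cite[\S6.4]{EG}, $\Phi$ is twice differentiable at almost every $y$. Fix such a $y$. The maximum point is then $z=\operatorname{grad}\Phi(y)$. Let $\phi$ and $W$ be given by Proposition \ref{barrier} at $z$. The function $\phi-2\kappa|\cdot|^2+y\cdot(\cdot)$ has a local maximum at $z$. Hence
\[
|d\phi_z|\leq4\kappa+1,\qquad H:=4\kappa\Id-\p^2\phi_z\geq0.
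\]
As $|v_\mu|\leq C|v|$, inequality \eqref{ineq} provides a constant $C_1$, depending only on $\kappa$ and on the chart, such that
\[
H(v,v)\leq\sum_\mu H(v_\mu,v_\mu)\leq C_1|v|^2\qquad\text{for }v\in W.
\]
For $v\in W$ and small $t$, use $z+tv$ as a competitor in the definition of $\Phi(y+tC_1v)$. Since $w\geq\phi$, this gives
\[
\Phi(y+tC_1v)\geq\Phi(y)+tC_1\,v\cdot z+t^2\big(C_1|v|^2-\tfrac12H(v,v)\big)+o(t^2).
\]
It follows that $\p^2\Phi_y(v,v)\geq|v|^2/C_1$ on $W$. The non-negative matrix $\p^2\Phi_y$ thus has at least $4n-4m$ eigenvalues not smaller than $1/C_1$, and
\[
\det(\p^2\Phi_y+\sigma\Id)\geq C_1^{4m-4n}\sigma^{4m}.
\]

The function $\Psi:=\Phi+\frac\sigma2|y|^2$ is strictly convex. By the area formula for gradients of convex functions (see \cite[\S4]{Mc}), the image under $\operatorname{grad}\Psi$ of the set of points of twice differentiability has volume at least
\[
\int_Y\det\p^2\Psi\geq c\,\sigma^{4m}.
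\]
This image consists of points $z+\sigma y$ with $|z|<1$, $w(z)\geq1/2$ and $|y|<1/2$. Scaling back proves the lemma.
\end{proof}

\subsection{Bounds for the curvature}

\begin{theo}\label{estimate}
Let $p>2m$ be finite, and let $K$ be a compact subset of an open set $\cU\subset M$. There is a constant $C$ such that every $G$-instanton on $\cU$ satisfies
\[
\sup_K|F|\leq C\Big(\|F\|_{L^p(\cU)}+\|F\|_{L^p(\cU)}^{\,p/(p-2m)}\Big).
\]
\end{theo}

\begin{proof}
It suffices to bound $\lambda$ on $B_{1/2}$, for a coordinate ball $\overline B_1\subset\cU$. We select a point in the customary way. Set $\beta=4n/(p-2m)$ and
\[
\Theta:=\max_{|x|\leq1}\,(1-|x|)^\beta\lambda(x).
\]
We may assume that $\Theta>0$. Let $x_o$ be a maximum point, and put $\Lambda=\lambda(x_o)$ and $R=(1-|x_o|)/4$. Then $\Theta=(4R)^\beta\Lambda$, and on $B_{2R}(x_o)$ we have
\[
\lambda\leq2^\beta\Lambda,\qquad|F|\leq b:=2^\beta C_0\Lambda.
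\]

Let $s=\min\{R/2,\,b^{-1/2}\}$ and let $S$ be as in Lemma \ref{volume}. For $x\in S$, Lemma \ref{bernstein} shows that $|F|$ is Lipschitz on $B_s(x)$, with constant $C\Lambda/s$. Also $|F|(x)\geq\Lambda/(2C_0)$. Hence there is a fixed $\delta\in(0,1)$ such that $|F|\geq\Lambda/(4C_0)$ on the $\delta s$-neighbourhood of $S$, which lies in $B_1$. Lemma \ref{volume}, with $\kappa=2^\beta$ and $\sigma=\delta s/R$, now gives
\[
\int_{B_1}|F|^p\geq c\,\Lambda^ps^{4m}R^{4n-4m}\geq c\min\big\{\Lambda^pR^{4n},\ \Lambda^{p-2m}R^{4n-4m}\big\}.
\]
Since $R<1$ and $\beta p\geq\beta(p-2m)=4n$, the right hand side is at least $c\min\{\Theta^p,\Theta^{p-2m}\}$. The theorem follows, because $\lambda\leq2^\beta\Theta$ on $B_{1/2}$.
\end{proof}

\subsection{The local compactness theorem}

\begin{theo}[Local Compactness Theorem]\label{compactness}
Let $(D_k)$ be a sequence of $G$-instantons on a quaternionic manifold $M$ of dimension $4n\geq8$, and let $m=\min\{n,h^\vee-1\}$. Assume one of the following:
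\begin{itemize}
\item[a)] $m\geq2$, and $\sup_k\|F_k\|_{L^{2m}(K)}<\infty$ for each compact $K\subset M$;
\item[b)] $m=1$, and for each compact $K\subset M$
\[
\lim_{t\to\infty}\ \sup_k\int_{K\cap\{|F_k|>t\}}|F_k|^2\vol_g=0.
\]
\end{itemize}
Then a subsequence converges smoothly, on the whole of $M$, to an instanton.
\end{theo}

\begin{proof}
A subsequence of $(|F_k|^2)$ converges weakly in $L^m_{\rm loc}$ to a function $f$. This follows from reflexivity in case (a) and from the Dunford-Pettis theorem in case (b). We are then in the setting of \S4, with $\nu=f\vol_g$. If $x\in\Sigma$, then \eqref{density} and H\"older's inequality give
\[
\int_{B_r(x)}f^m\vol_g\geq c\,r^{4n-4m}\qquad\text{for all small }r.
\]
For a locally integrable function $\psi\geq0$ and $0\leq s<4n$, the set of points at which $\limsup_{r\to0}r^{-s}\int_{B_r(x)}\psi>0$ is $\cH^s$-null \cite[\S2.4.3]{EG}. Hence $\cH^{4n-4m}(\Sigma)=0$. By Theorem \ref{singular}, $\Sigma$ is empty, and Corollary \ref{convergence} applies.
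\end{proof}

On a manifold without large quaternionic submanifolds, the energy bound alone is enough.

\begin{cor}
Let $M$ be a compact Riemannian hk or qk manifold that contains no quaternionic submanifold, closed or not, of real codimension $4,8,\dots,4m$. Then the moduli space of instantons on any principal $G$-bundle over $M$ is compact in the smooth topology.
\end{cor}

\begin{proof}
Take for $g$ the given metric. The form $\Omega$ is then parallel, so the energy of an instanton depends only on the bundle. Every sequence thus has a subsequence as in \S4. Its set $\wh\Sigma$ is analytic because $M$ is compact, and so it is empty by Lemma \ref{stratum}. Corollary \ref{convergence} concludes the proof.
\end{proof}

\subsection{Optimality}
We use the basic instantons of \cite{CGK,MS}. Let $1\leq j\leq n$ and $0<\ve\leq1$. For $x\in\bH^n$ consider the column vector
\[
\gamma(x)=(\ve,\bar x_1,\dots,\bar x_j)^T\in\bH^{j+1}
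\]
and the projection $\Pi=\Id-|\gamma|^{-2}\gamma\gamma^*$. The image of $\Pi$ is a bundle of right $\bH$-modules of rank $j$. It carries the $\Sp_j$-connection $D_\ve=\Pi\circ d$, whose curvature is
\[
F_\ve=|\gamma|^{-2}\,\Pi\,d\gamma\wedge d\gamma^*\,\Pi .
\]
The forms $d\bar x_a\wedge dx_b$ are invariant under left multiplication by unit quaternions, so $D_\ve$ is an instanton. With $x'=(x_1,\dots,x_j)$, we have
\[
|F_\ve|\leq\frac{C}{\ve^2+|x'|^2},\qquad|F_\ve|=c\,\ve^{-2}\ \text{ on }\{x'=0\}.
\]
For $j=1$ there is the exact formula $|F_\ve|=c\,\ve^2(\ve^2+|x'|^2)^{-2}$.

\begin{prop}
Let $G=\Sp_r$ and $M=\bH^n$, with $r\geq1$ and $n\geq2$, so that $m=\min\{n,r\}$. There is a sequence of instantons whose curvatures are locally bounded in $L^2$ and in every $L^p$ with $p<2m$, and whose singular set is a subspace of codimension $4m$. Moreover, for $p>2m$ the power $p/(p-2m)$ in Theorem \ref{estimate} cannot be lowered.
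\end{prop}

\begin{proof}
Take $j=m$, extend the structure group from $\Sp_m$ to $\Sp_r$, and let $\ve\to0$. The singular set is $\{x'=0\}$. The function $|x'|^{-2p}$ is locally integrable for $p<2m$, which gives the $L^p$-bounds. When $m=1$, the $L^2$-bound follows from the exact formula.

For $p>2m$ we have $\int_{B_1}|F_\ve|^p\leq C\ve^{4m-2p}$. Thus $\|F_\ve\|_{L^p(B_1)}^q=o(\ve^{-2})$ for each $0<q<p/(p-2m)$, whereas $|F_\ve(0)|=c\,\ve^{-2}$.
\end{proof}

The inclusion $\Sp_{\lfloor r/2\rfloor}\subset\SU_r$ gives the lower bound for $\SU_r$ stated in the Introduction. The case $j=n$ shows that, for the groups $\Sp_r$, the hypothesis $n\geq h^\vee$ in Corollary \ref{liouville} and Theorem \ref{hartogs} cannot be weakened.

\begin{rem}
Theorem \ref{estimate} concerns smooth instantons, and it is not a removable singularity theorem. For $\ve=0$ and $j=n=r+1$, the above construction gives the sum of a trivial connection and an $\Sp_r$-instanton on $\bH^{r+1}\setminus\{0\}$ with $|F|=c|x|^{-2}$. This curvature lies in $L^p_{\rm loc}$ for all $p<2r+2$, a range that extends beyond the threshold $2m=2r$. By Theorem \ref{hartogs}, this cone is not the limit, away from its vertex, of any sequence of smooth $\Sp_r$-instantons on a ball centred there. It becomes such a limit once the structure group is enlarged to $\Sp_{r+1}$.
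\end{rem}

\end{document}
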